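\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\bka}[1]{\langle #1 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\pd}{\partial}
\newcommand{\les}{\lesssim}

\begin{document}

\title{A Short Proof of the Classification of Asymptotic Profiles for
Nonlinear Schr\"odinger Equations with Two Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
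\maketitle

\begin{abstract}
Tsai and Yau proved that small localized solutions of the cubic
Schr\"odinger equation in $\R^3$, with a potential having two resonantly
coupled bound states, converge locally to the vacuum, to a nonlinear ground
state or to a nonlinear excited state, at explicit rates. We give a short
proof of their theorem, including the rates and the bounds on the phases. The
equations for the sizes of the two modes are read off from the mass and the
energy, and the three cases all follow from one time-weighted inequality. The
only linear decay estimate used is the $L^1$--$L^\infty$ estimate. The data
need only be small in $H^1$ and belong to $L^1$.
\end{abstract}

\section{Introduction}

This paper concerns small solutions of the cubic Schr\"odinger equation
\begin{equation}\label{Sch}
i\pd_t\psi=H_0\psi+N(\psi),\qquad N(\psi)=\la|\psi|^2\psi,\qquad
\psi(0)=\psi_0,
\end{equation}
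on $\R^3$. Here $\la=\pm1$ and $H_0=-\Delta+V$ with $V$ real. The flow
conserves the mass and the energy,
\[
\cM(\psi)=\frac12\int|\psi|^2dx,\qquad
\cH(\psi)=\int\frac12|\nabla\psi|^2+\frac12V|\psi|^2+\frac\la4|\psi|^4\,dx .
\]
By the standard $H^1$ theory \cite{Ca}, if $\norm{\psi_0}_{H^1}\le\e$ with
$\e$ small, there is a unique solution $\psi\in C(\R;H^1)\cap
C^1(\R;H^{-1})$, and $\norm{\psi(t)}_{H^1}\le C\e$ for all $t$.

Let $H_0$ have two eigenvalues $e_0<e_1$, with eigenfunctions $\phi_0,\phi_1$.
From each of them bifurcates a unique branch of small real solutions of
$H_0Q+N(Q)=EQ$. We parametrize it by $\al=(\phi_j,Q)$:
\[
Q_j(\al)=\al\phi_j+O(\al^3),\qquad E_j(\al)=e_j+O(\al^2),\qquad j=0,1 .
\]
The $Q_0(\al)$ are the \emph{nonlinear ground states} and the $Q_1(\al)$ are
the \emph{nonlinear excited states}. Tsai and Yau \cite{TY3}, who write them
as $Q_E$ and $Q_{1,E_1}$, showed that these states and the vacuum are the only
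asymptotic profiles of small localized solutions, and they estimated the speed
of convergence. Our aim is a short and self-contained proof of that theorem.

We need the following part of the hypotheses of \cite{TY3}. We write
$(f,g)=\int\bar fg\,dx$ and $\bka x=(1+|x|^2)^{1/2}$, and $P_c$ is the
projection onto the continuous spectral subspace of $H_0$.

\medskip
\noindent{\bf Assumption A0}: $H_0$ has exactly two eigenvalues $e_0<e_1<0$.
They are simple, and $\phi_0,\phi_1$ are real and normalized in $L^2$.

\noindent{\bf Assumption A1}: The frequency $\Omega=2e_1-e_0$ is positive, and
with $G=P_c(\phi_0\phi_1^2)$,
\begin{equation}\label{gamma}
\gamma_0=\lim_{\delta\to0+}\Im\big(G,(H_0-\Omega-i\delta)^{-1}G\big)>0 .
\end{equation}

\noindent{\bf Assumption A2}: $|V(x)|\le C\bka x^{-d}$ for some $d>5$, and $0$
is neither an eigenvalue nor a resonance of $H_0$.
\medskip

Convergence will be measured in the space $X=L^4(\R^3)+L^\infty(\R^3)$.

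\begin{theorem}\label{main}
Assume A0--A2. There is $\e>0$ such that, for every $\psi_0\in H^1\cap L^1$
with $\norm{\psi_0}_{H^1}\le\e$, exactly one of the following holds as
$t\to\infty$.
\begin{enumerate}
\item[I.] $\norm{\psi(t)}_X\le C_{\psi_0}t^{-3/4}$.
\item[II.] $\norm{\psi(t)-Q_0(\al)e^{-iE_0(\al)t+i\omega(t)}}_X\le
C_{\psi_0}t^{-1/2}$, with $\al>0$ and a real $\omega(t)=O(\log t)$.
\item[III.] $\norm{\psi(t)-Q_1(\al)e^{-iE_1(\al)t+i\omega(t)}}_X\le
C_{\psi_0}t^{-3/4}$, with $\al>0$ and a real $\omega(t)=O(1)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{TY3}. Indeed, let $L^2_r=\{f:\bka x^rf\in
L^2\}$. For $r>3/2$ we have the continuous embeddings $L^2_r\subset L^1$ and
$X\subset L^2_{-r}$. In \cite{TY3} the data are small in $H^1\cap L^2_r$ and
the convergence is in $L^2_{-r}$, with $r>3$. The three rates there are
$t^{-6/11}$, $t^{-1/2}$, $t^{-1/2}$, and the two phase corrections are $O(\log
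t)$ and $O(\sqrt t)$. All three cases occur, as the zero solution and the
standing waves show.

The proof in \cite{TY3} follows the solution through four stopping times, with
a continuity argument on each interval. It takes a normal form and the final
relaxation to the ground state from the earlier papers \cite{TY1,TY2}. Soffer
and Weinstein \cite{SW2} obtained a related classification for smoother data,
also by normal forms and an analysis of several time scales; see \cite{NPT}
for three or more eigenvalues. Cuccagna and Maeda \cite{CM1} proved the
selection of one standing wave for all small $H^1$ data and any number of
eigenvalues. In \cite{CM2,CM3} they greatly simplified the proof by means of
their \emph{refined profile}. These are the simplest earlier arguments known
to us, and the closest to ours. They use endpoint Strichartz estimates, a
decay estimate for $e^{-itH_0}(H_0-\Omega-i0)^{-1}P_c$, and either Darboux
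coordinates or symplectically orthogonal ones. Being set in the energy space,
they give no rates.

We now describe the argument. We write $\psi=\Phi(z)+\xi$, where
$\Phi(z)\approx z_0\phi_0+z_1\phi_1$ is the refined profile and $\xi=P_c\xi$.
The profile and this decomposition are those of \cite{CM2}. For two
eigenvalues the construction is brief, and we include it. It is known from
\cite{TY2,TY3,SW2} that suitable corrections $I_j$ of $|z_j|^2$ satisfy
\begin{equation}\label{model}
\dot I_0\approx2\gamma_0w^2,\qquad \dot I_1\approx-4\gamma_0w^2,\qquad
w=|z_0||z_1|^2 .
\end{equation}
The difficulty lies in the errors. We deal with them by three observations.

First, on a small ball of $H^1$ the whole nonlinearity is Lipschitz from $X$
to $L^1\cap L^{4/3}$ with a small constant, while $e^{-itH_0}P_c$ maps back
with a norm integrable in time. So $\norm\xi_X$ obeys a \emph{linear}
convolution inequality, and no bootstrap is needed. The space $L^1\cap
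L^{4/3}$ and the convolution kernel already appear in \cite{TY3}, and a sum
space is used to a similar end in \cite{RSS}.

Second, $I_0$ and $I_1$ can be written down explicitly. Up to a constant
factor, $I_1$ is the energy in excess of the ground state of the same mass,
the classical quantity of orbital stability theory (cf.\ \cite{W}). Likewise
$I_0$ is the energy deficit relative to the excited state of the same mass. We
replace mass and energy by their first order Taylor polynomials in $\xi$. Then
all errors in \eqref{model} are quadratic in $w$ and $\xi$, with no normal
form and no symplectic orthogonality. This is a variant of the use of
$\cH(\Phi(z))$ as a Lyapunov function in \cite{CM2}.

Third, we sort the solutions by the limits of $I_0$ and $I_1$, and do not
follow them through intermediate regimes:
\[
\begin{array}{ccccc}
\boxed{I_0(\infty)>0\,?}&\xrightarrow{\ \text{No}\ }&
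\boxed{I_1(\infty)>0\,?}&\xrightarrow{\ \text{No}\ }&\text{I}\\[4pt]
\big\downarrow\,{\scriptstyle\text{Yes}}&&
\big\downarrow\,{\scriptstyle\text{Yes}}&&\\[4pt]
\text{II}&&\text{III}&&
\end{array}
\]
The rates come from integrating \eqref{model} against the weight $t^{3/2}$.
The equation for $I_0$ settles cases I and III together, and the equation for
$I_1$ settles case II.

\section{Preliminaries}

Let $\bka t=1+t$ for $t\ge0$, and $\bka{f,g}=\Re(f,g)$. Gradients and Hessians
refer to this real inner product. Thus $\cM'(u)=u$ and $\cH'(u)=H_0u+N(u)$,
and \eqref{Sch} reads $i\pd_t\psi=\cH'(\psi)$. Smoothness on $\C^2$ is meant
in the real sense. Fix $r>3$ and put
\[
X'=L^1\cap L^{4/3},\qquad \Sigma=\{u:\bka x^ru\in H^2\}.
\]
Then $|(f,g)|\le\norm f_{X'}\norm g_X$. The space $\Sigma$ is an algebra, it
contains the exponentially decaying functions $\phi_j$, and $H_0$ maps it
boundedly into $L^2_r\subset X'$.

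The positive constants $C,c$, and those implicit in $\les$ and $O(\cdot)$,
depend only on $V$ and $r$. The constants $K$ may also depend on $\e$ and
$\psi_0$, but never on the time parameters $t,T,\tau$ below. We write
$O_\Sigma(\cdot)$, etc., for bounds in the indicated norm.

\subsection{The refined profile and linear decay estimates}

For $z=(z_0,z_1)\in\C^2$ let $Z=\la\bar z_0z_1^2$, so that $w=|Z|$. The first
part of the next lemma is the two-eigenvalue case of the construction in
\cite{CM2}.

\begin{lemma}\label{profile}
Near $z=0$ there are smooth $\Sigma$-valued functions
$\Phi(z)=z_0\phi_0+z_1\phi_1+O_\Sigma(|z|^3)$ and $R(z)$, and smooth real
functions $\nu_j$ of $(|z_0|^2,|z_1|^2)$ with $\nu_j(0,0)=e_j$, such that
\begin{equation}\label{Phi.eq}
\cH'(\Phi)=iD\Phi(z)[-i\nu z]+R,\qquad
R=Z\phi_0\phi_1^2+O_\Sigma(|z|^2w),
\end{equation}
where $\nu z=(\nu_0z_0,\nu_1z_1)$. If $z_j=\al e^{i\theta}$ and $z_{1-j}=0$,
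then $\Phi=Q_j(\al)e^{i\theta}$ and $\nu_j=E_j(\al)$.

Moreover, there are smooth functions $h_j,M_j$ near $0\in\R$, vanishing at
$0$, with $h_j'(0)=e_j$ and $M_j'(0)=\frac12$, such that
\begin{gather}
\cH(Q_j)=h_j(\cM(Q_j)),\qquad \cH'(Q_j)=h_j'(\cM(Q_j))\,Q_j,\label{curve}\\
\cM(\Phi)=M_0(|z_0|^2)+O(|z_1|^2),\qquad
\cM(\Phi)=M_1(|z_1|^2)+O(|z_0|).\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
Put $a=|z_0|^2$, $b=|z_1|^2$. Let $\zeta_m=\bar z_0^{\,m-1}z_1^m$ for $m\ge1$
and $\zeta_m=z_0^{1-m}\bar z_1^{\,-m}$ for $m\le0$. We look for
\[
\Phi=\sum_{|m|\le1}\zeta_mu_m=z_0u_0+z_1u_1+z_0^2\bar z_1u_{-1},
\qquad u_m\in\Sigma\text{ real}.
\]
A product $\zeta_{m_1}\bar\zeta_{m_2}\zeta_{m_3}$ equals $\zeta_{m_1-m_2+m_3}$
times a monomial in $a,b$. Hence
$|\Phi|^2\Phi=\sum_{|m|\le3}\zeta_mF_m$, where the $F_m$ are real polynomials
in $a,b,u_0,u_1,u_{-1}$, homogeneous of degree three in $u$. For $b=0$,
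\begin{equation}\label{F}
F_0=au_0^3,\qquad F_1=au_0^2(2u_1+au_{-1}),\qquad
F_{-1}=u_0^2(u_1+2au_{-1}),
\end{equation}
and $F_2=u_0u_1^2$ for $a=b=0$. We set $\nu_{-1}=2\nu_0-\nu_1$ and solve
\begin{equation}\label{system}
(H_0-\nu_m)u_m+\la F_m=0\quad(|m|\le1),\qquad (\phi_0,u_0)=(\phi_1,u_1)=1,
\end{equation}
for $u_0,u_1,u_{-1},\nu_0,\nu_1$, treating $(a,b)\in\R^2$ as a parameter.

For $e<0$ the operator $H_0-e:\Sigma\to L^2_r$ is Fredholm of index zero,
since $-\Delta-e$ is an isomorphism and $V$ is compact. In particular it is
invertible for $e=2e_0-e_1<e_0$. So for $a=b=0$ we have the solution
$u_j=\phi_j$, $\nu_j=e_j$ ($j=0,1$),
$u_{-1}=-\la(H_0-2e_0+e_1)^{-1}(\phi_0^2\phi_1)$. The linearization of
\eqref{system} at this point is triangular. Its diagonal blocks are
$H_0-2e_0+e_1$ and the two maps
$(v,\delta)\mapsto(H_0-e_j)v-\delta\phi_j$ on
$(\Sigma\cap\phi_j^\perp)\times\R$, and all three are isomorphisms onto
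$L^2_r$. The implicit function theorem gives a solution which is smooth in
$(a,b)$ near $0$.

Along the flow $\dot z=-i\nu z$ the numbers $a,b$ are constant and
$i\dot\zeta_m=\nu_m\zeta_m$ for $|m|\le1$. Therefore \eqref{system} gives the
identity in \eqref{Phi.eq} with $R=\la\sum_{|m|=2,3}\zeta_mF_m$. The estimate
of $R$ follows, since $\la\zeta_2=Z$ and $|\zeta_m|\le|z|^2w$ for $m=-2,\pm3$.
On the axis $z_{1-j}=0$ we have $\Phi=z_ju_j$ and $\cH'(\Phi)=\nu_j\Phi$, so
we recover the branch $Q_j$.

The mass and the energy of $Q_j(\al)=\al u_j$ are smooth functions of $\al^2$
on a full neighborhood of $0$. Call the first one $M_j$. As $M_j'(0)=\frac12$,
the energy is a smooth function $h_j$ of the mass. Differentiating in $\al$
and using $\cH'(Q_j)=E_jQ_j$, we find $h_j'(\cM(Q_j))=E_j$. This proves
\eqref{curve}.

The second formula in \eqref{mass} is clear. For the first, we evaluate the
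$u_m$ and $\nu_m$ at $(a,0)$ and expand
\[
\cM(\Phi)=M_0(a)+\Re(\bar z_0z_1)\,(u_0,u_1+au_{-1})+O(b).
\]
By \eqref{F} and \eqref{system}, the symmetric operator
$L=H_0-\nu_0+\la au_0^2$ satisfies $Lu_0=0$ and
$L(u_1-au_{-1})=(\nu_1-\nu_0)(u_1+au_{-1})$. So the middle term vanishes.
\end{proof}

Under A2 one has the dispersive estimate
\begin{equation}\label{disp}
\norm{e^{-itH_0}P_c\varphi}_{L^\infty}\le C|t|^{-3/2}\norm\varphi_{L^1};
\end{equation}
see \cite{Y} or \cite{GS}, and \cite{JSS} for the original version.

\begin{lemma}\label{linear}
Let $k(t)=\min\{t^{-3/4},t^{-3/2}\}$ for $t>0$. Then
\begin{align}
\norm{e^{-itH_0}P_c\varphi}_X&\les k(t)\norm\varphi_{X'},\label{decay}\\
\norm{f_1f_2\varphi}_{X'}&\les
\norm{f_1}_{H^1}\norm{f_2}_{H^1}\norm\varphi_X.\label{product}
\end{align}
\end{lemma}

\begin{proof}
Interpolation between \eqref{disp} and the $L^2$ bound gives the rate
$t^{-3/4}$ from $L^{4/3}$ to $L^4$, and \eqref{decay} follows. By Sobolev's
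inequality $f_1f_2\in L^1\cap L^2$. By H\"older's inequality, multiplication
by such a function maps both $L^4$ and $L^\infty$ into $L^1\cap L^{4/3}$.
\end{proof}

\subsection{Decomposition of the solution}

The map $z\mapsto\big((\phi_j,\Phi(z))\big)_{j=0,1}$ is a local diffeomorphism
at $0$. Hence for all $t\ge0$,
\begin{equation}\label{dec}
\psi(t)=\Phi(z(t))+\xi(t),\qquad \xi=P_c\xi,\qquad
|z|+\norm\xi_{H^1}\les\e,
\end{equation}
with $z\in C^1$ and $\xi(0)\in L^1$. From now on $\Phi$ stands for
$\Phi(z(t))$, and
\[
n=\norm\xi_X,\qquad q=w+n\les\e .
\]
The equation for $\xi$ is
\begin{equation}\label{xi.eq}
i\pd_t\xi=H_0\xi+N(\psi)-N(\Phi)+f,\qquad f:=\cH'(\Phi)-i\pd_t\Phi .
\end{equation}

\begin{lemma}\label{sources}
We have
\begin{gather}
N(\psi)-N(\Phi)=O_{X'}(\e^2n),\qquad f=ZG+O_\Sigma(\e^2q),\label{f.est}\\
|\dot z+i\nu z|\les q,\qquad |\dot Z+i\Omega Z|\les\e^2q.\label{z.est}
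\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{product} and
$|N(\psi)-N(\Phi)|\les(|\psi|^2+|\Phi|^2)|\xi|$. Let $\sigma=\dot z+i\nu z$.
By \eqref{Phi.eq},
\[
f=R-iD\Phi(z)\sigma
=Z\phi_0\phi_1^2-i(\sigma_0\phi_0+\sigma_1\phi_1)
+O_\Sigma\big(\e^2(w+|\sigma|)\big).
\]
Applying $1-P_c$ to \eqref{xi.eq} gives $(1-P_c)f=O_\Sigma(\e^2n)$. Thus the
discrete part of the last display gives $|\sigma|\les q$, and then its
continuous part gives $P_cf=ZG+O_\Sigma(\e^2q)$. Finally
$\dot Z=-i(2\nu_1-\nu_0)Z+O(\e^2|\sigma|)$ and $2\nu_1-\nu_0=\Omega+O(\e^2)$.
\end{proof}

As is usual since \cite{BP,SW1}, we split off the response of $\xi$ to the
source $ZG$. Define $g$ by
\begin{equation}\label{g.def}
\xi=-iZU+g,\qquad U=\int_0^\infty e^{-is(H_0-\Omega)}G\,ds .
\end{equation}
The integral converges in $X$ by \eqref{decay}, so $\norm g_X\les q$. We have
\begin{equation}\label{FGR}
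\bka{G,U}=\gamma_0,\qquad \bka{H_0G,U}=\Omega\gamma_0 .
\end{equation}
Indeed, with a factor $e^{-\delta s}$ inserted the integral becomes
$-i(H_0-\Omega-i\delta)^{-1}G$, and $\delta\to0+$ gives the first identity.
The second follows because
\[
((H_0-\Omega)G,U)=i\int_0^\infty\frac d{ds}\big(G,e^{-is(H_0-\Omega)}G\big)\,ds
=-i\norm G_{L^2}^2
\]
is purely imaginary.

\subsection{Equations for the sizes of the two modes}

For $S=\cM$ or $S=\cH$ put $\wt S=S(\Phi)+\bka{S'(\Phi),\xi}$, and define
\begin{equation}\label{I.def}
I_0=\frac2{e_1-e_0}\big(h_1(\wt\cM)-\wt\cH\big),\qquad
I_1=\frac2{e_1-e_0}\big(\wt\cH-h_0(\wt\cM)\big).
\end{equation}

\begin{lemma}\label{modes}
Let $\cR=w\norm g_X+\e^2q^2$. Then
\begin{gather}
I_j=|z_j|^2+O\big(\e(|z_j|^2+n^2)\big),\label{I.size}\\
\dot I_0=2\gamma_0w^2+O(\cR),\qquad
\dot I_1=-4\gamma_0w^2+O(\cR).\label{I.eq}
\end{gather}
Moreover, the time derivatives of $I_0$, $I_1$ and $\wt\cM$ are $O(q^2)$.
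\end{lemma}

\begin{proof}
By \eqref{Phi.eq}, $S'(\Phi(z))$ is a smooth $\Sigma$-valued function of $z$,
of size $O(|z|)$. So we may regard $\wt S$ and $I_j$ as smooth functions of
$(z,\xi)$ near the origin of
$\C^2\times\{\xi\in X:(\phi_0,\xi)=(\phi_1,\xi)=0\}$. The Taylor expansions of
$\wt\cM$ and $\wt\cH$ at the origin begin with the quadratic forms
$\frac12\sum|z_j|^2$ and $\frac12\sum e_j|z_j|^2$. Hence that of $I_j$ begins
with $|z_j|^2$. By \eqref{curve}, $I_j$ and its differential vanish wherever
$z_j=0$ and $\xi=0$. Apply Taylor's formula in $(z_j,\xi)$, with $z_{1-j}$
fixed. Since the Hessian differs by $O(\e)$ from its value at the origin, we
obtain \eqref{I.size}.

Next we differentiate in time. Below $S',S'',\cH',\cH''$ are evaluated at
$\Phi$. The pairings make sense because $S'$, $\cH'$ and $\pd_t\Phi$ lie in
$\Sigma$. We have
\[
\frac d{dt}\wt S=\bka{S',\pd_t\psi}+\bka{S''\pd_t\Phi,\xi},\qquad
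\pd_t\psi=-i(\cH'+\cH''\xi+B),\qquad \pd_t\Phi=-i\cH'+if,
\]
where $|B|\les(|\Phi|+|\xi|)|\xi|^2$ pointwise. The conservation of $S$ is
expressed by the identity $\bka{S'(u),i\cH'(u)}=0$ for $u\in H^2$. This
identity at $u=\Phi$, and its derivative there, read
\[
\bka{S',i\cH'}=0,\qquad \bka{S',i\cH''\xi}+\bka{S''\xi,i\cH'}=0 .
\]
The latter extends to $\xi\in H^1$ by density. As $S''$ is symmetric, we are
left with
\[
\frac d{dt}\wt S=\bka{S''(if),\xi}-\bka{S',iB}.
\]
The last term is $O(\e^2n^2)$ by \eqref{product}. By \eqref{f.est},
$S''(if)=iZAG+O_{X'}(\e^2q)$, where $A=1$ for $S=\cM$ and $A=H_0$ for $S=\cH$.
Substituting \eqref{g.def}, we get
$\frac d{dt}\wt S=-w^2\bka{AG,U}+O(\cR)$. By \eqref{FGR}, this says that
\[
\frac d{dt}\wt\cM=-\gamma_0w^2+O(\cR),\qquad
\frac d{dt}\wt\cH=-\Omega\gamma_0w^2+O(\cR).
\]
Now \eqref{I.eq} follows from $h_j'(\wt\cM)=e_j+O(\e^2)$,
$\Omega-e_1=e_1-e_0$ and $\Omega-e_0=2(e_1-e_0)$. The last assertion holds
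because $\cR\les q^2$.
\end{proof}

\subsection{Convolution inequalities}

Write $(\kappa*\varphi)(t)=\int_0^t\kappa(s)\varphi(t-s)\,ds$. We shall use
the weights and norms
\[
\rho(t)=\min\{\bka t,\tau\}^{3/4},\qquad
\norm\varphi_\rho=\norm{\rho\varphi}_{L^2(0,T)},\qquad
1\le\tau\le\infty,\quad 0<T<\infty .
\]

\begin{lemma}\label{conv}
For $0\le p\le1$ we have $k*\bka t^{-p}\les\bka t^{-p}$. For any kernel
$\kappa\ge0$ on $(0,\infty)$,
\begin{equation}\label{young}
\norm{\kappa*\varphi}_\rho\les[\kappa]\,\norm\varphi_\rho,\qquad
[\kappa]:=\norm\kappa_{L^1}+\norm{s^{3/4}\kappa}_{L^2}.
\end{equation}
Moreover $[k]<\infty$ and $[k\mathbf 1_{s>1/\e}]\les\e^{1/4}$.
\end{lemma}

\begin{proof}
For the first bound we may assume $t\ge2$. The part $s\le t/2$ of the integral
is $O(t^{-p})$ since $k\in L^1$. The rest is at most
$Ct^{-3/2}\int_0^t\bka s^{-p}ds\les t^{-p}$.

For $0\le s\le t$ we have
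$\rho(t)\le\rho(t-s)\big(1+s^{3/4}\bka{t-s}^{-3/4}\big)$, and so
\[
\rho\,|\kappa*\varphi|\le\kappa*|\rho\varphi|
+(s^{3/4}\kappa)*\big(\bka t^{-3/4}|\rho\varphi|\big).
\]
By the Cauchy--Schwarz inequality,
$\norm{\bka t^{-3/4}\rho\varphi}_{L^1(0,T)}\les\norm\varphi_\rho$. Young's
inequality now gives \eqref{young}. The last two claims are direct
integrations.
\end{proof}

\section{Estimates}

We begin with two estimates which hold for every solution. The second is the
weighted inequality from which the three cases will be derived.

\begin{proposition}\label{basic}
For $0\le p\le1$ and all $T$,
\begin{equation}\label{sup}
\sup_{[0,T]}\bka t^pq\le K+C\sup_{[0,T]}\bka t^pw .
\end{equation}
For $J=I_0$ and for $J=-I_1$, and for all $\tau$ and $T$,
\begin{equation}\label{key}
c\int_0^T\rho^2q^2\,dt\le K+\rho(T)^2J(T)-\int_0^T(\rho^2)'J\,dt .
\end{equation}
\end{proposition}

\begin{proof}
We have $\norm{e^{-itH_0}\xi(0)}_X\le K\bka t^{-3/2}$, by \eqref{disp} for
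$t\ge1$ and by $H^1\subset L^4$ for $t\le1$. Apply $P_c$ to \eqref{xi.eq}.
Duhamel's formula, \eqref{decay} and \eqref{f.est} give
\begin{equation}\label{duhamel}
\Big\Vert\xi(t)+i\int_0^tZ(t-s)e^{-isH_0}G\,ds\Big\Vert_X
\le K\bka t^{-3/2}+C\e^2(k*q)(t).
\end{equation}
In particular $q\le K\bka t^{-3/2}+w+Ck*w+C\e^2k*q$. Since $q$ is bounded, its
weighted norms on $[0,T]$ are finite. So Lemma \ref{conv} allows us to absorb
the last term, and we obtain \eqref{sup} and
\begin{equation}\label{qw}
\norm q_\rho\le K+C\norm w_\rho .
\end{equation}

We claim that
\begin{equation}\label{g.est}
\norm{g(t)}_X\le K\bka t^{-3/2}+C\e^{1/2}(w+k*q)+C(k\mathbf 1_{s>1/\e})*w .
\end{equation}
For $t\le1/\e$ this holds by enlarging $K$. Let $t>1/\e$, and set $Z=0$ at
negative times. By \eqref{g.def} and \eqref{duhamel} it suffices to estimate
\[
\int_0^\infty\big|Z(t-s)-e^{i\Omega s}Z(t)\big|\,k(s)\,ds .
\]
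The range $s>1/\e$ contributes at most
$(k\mathbf 1_{s>1/\e})*w+2\e^{1/2}w$. On $(0,1/\e]$ we have $k\ge\e^{3/2}$, so
for $s\le1/\e$ the second bound in \eqref{z.est} gives
\[
\big|Z(t-s)-e^{i\Omega s}Z(t)\big|\les\e^2\int_0^{1/\e}q(t-s')\,ds'
\le\e^{1/2}(k*q)(t).
\]
Since $k\in L^1$, this proves \eqref{g.est}.

By Lemma \ref{conv}, the right side of \eqref{g.est} has
$\norm\cdot_\rho$-norm at most $K+C\e^{1/4}\norm q_\rho$. Hence, with a larger
$K$ in the second step,
\[
\int_0^T\rho^2\cR\,dt\le K\norm q_\rho+C\e^{1/4}\norm q_\rho^2
\le K+C\e^{1/4}\norm q_\rho^2 .
\]
For both choices of $J$ we have $\dot J\ge2\gamma_0w^2-C\cR$ by \eqref{I.eq}.
Together with \eqref{qw} this yields
$\int_0^T\rho^2\dot J\,dt\ge c\norm q_\rho^2-K$ if $\e$ is small. An
integration by parts gives \eqref{key}.
\end{proof}

The constant weight already shows that at most one mode survives. The passage
from $w\in L^2$ to this conclusion is as in \cite{CM1,CM2,CM3}.

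\begin{proposition}\label{limits}
We have $q\in L^2(0,\infty)$ and $q(t)\to0$. The limits $\wt\cM(\infty)$ and
$I_j(\infty)\ge0$ exist, and
\begin{equation}\label{tails}
w(t)^2+|\wt\cM(t)-\wt\cM(\infty)|+|I_j(t)-I_j(\infty)|\les\int_t^\infty q^2ds .
\end{equation}
If $I_j(\infty)>0$, then $\liminf_{t\to\infty}|z_j|>0$ and
$I_{1-j}(\infty)=0$.
\end{proposition}

\begin{proof}
Take $\tau=1$ in \eqref{key}. Since $J$ is bounded, $q\in L^2$. The function
$z$ is Lipschitz. The function $\xi$ is bounded in $H^1$ and Lipschitz in
$H^{-1}$, hence uniformly continuous in $H^{3/4}\subset L^4$. Thus $q$ is
uniformly continuous, and so $q\to0$. By \eqref{z.est} and Lemma \ref{modes},
the derivatives of $w^2$, $\wt\cM$ and $I_j$ are $O(q^2)$. This gives the
limits and \eqref{tails}. The remaining claims follow from \eqref{I.size},
since $n\to0$ and $|z_0||z_1|^2\to0$.
\end{proof}

Suppose first that the ground state component disappears. Since $I_0$ is
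essentially nonnegative and increasing, this forces $q$ to decay quickly.

\begin{proposition}\label{noground}
If $I_0(\infty)=0$, then
\begin{equation}\label{fast}
\int_0^\infty\bka t^{3/2}q^2\,dt\le K,\qquad q(t)\le K\bka t^{-3/4},
\end{equation}
and $|z_j(t)|\le K\bka t^{-3/4}$ for each $j$ such that $I_j(\infty)=0$.
\end{proposition}

\begin{proof}
Use \eqref{key} with $J=I_0$ and $\tau<\infty$. We have $-I_0\le C\e q^2$ by
\eqref{I.size}, and $0\le(\rho^2)'\le\frac32\rho^2$. So the last term of
\eqref{key} can be absorbed:
\[
\frac c2\int_0^T\rho^2q^2\,dt\le K+\tau^{3/2}|I_0(T)| .
\]
Let $T\to\infty$ and then $\tau\to\infty$. This gives the first bound in
\eqref{fast}, so the right side of \eqref{tails} is at most $K\bka t^{-3/2}$.
Therefore $w\le K\bka t^{-3/4}$, and \eqref{sup} gives the same bound for $q$.
If $I_j(\infty)=0$, then $|z_j|^2\les|I_j|+n^2\le K\bka t^{-3/2}$ by
\eqref{I.size} and \eqref{tails}.
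\end{proof}

If the ground state component survives, it damps the excited component.

\begin{proposition}\label{ground}
If $I_0(\infty)>0$, then $|z_1(t)|^2+q(t)\le K\bka t^{-1}$.
\end{proposition}

\begin{proof}
For large $t$, $|z_0|$ is bounded below. Then $|z_1|^2\le Kw$, and hence
$I_1\le Kq$ by \eqref{I.size}. So \eqref{key} with $J=-I_1$ and $\tau=\infty$
gives
\begin{align*}
\bka T^{3/2}I_1(T)+c\int_0^T\bka t^{3/2}q^2\,dt
&\le K+K\int_0^T\bka t^{1/2}q\,dt\\
&\le K+K\int_0^T\bka t^{-1/2}dt+c\int_0^T\bka t^{3/2}q^2\,dt .
\end{align*}
Thus $I_1(T)\le K\bka T^{-1}$. By \eqref{I.size} again,
\[
w\le|z_1|^2\le K\bka t^{-1}+C\e q .
\]
Insert this in \eqref{sup} with $p=1$ and absorb the term $C\e q$. We obtain
the bound for $q$, and then the bound for $|z_1|^2$.
\end{proof}

It remains to find the amplitude and the phase of a surviving mode. This is
done in the same way for both modes.

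\begin{proposition}\label{phase}
Suppose $I_j(\infty)>0$, and let $\beta(t)=q(t)+\int_t^\infty q^2ds$. There
are $\al>0$ and a real $C^1$ function $\omega$ such that, for large $t$,
\[
\norm{\psi(t)-Q_j(\al)e^{-iE_j(\al)t+i\omega(t)}}_X\le K(\beta+|z_{1-j}|),
\qquad|\dot\omega|\le K\beta .
\]
\end{proposition}

\begin{proof}
Let $t$ be so large that $|z_j|$ is bounded below. Then $|z_1|^2\le Kw$ if
$j=0$, and $|z_0|\le Kw$ if $j=1$. In either case \eqref{mass}, \eqref{tails}
and $\wt\cM=\cM(\Phi)+O(n)$ give
\[
\big|M_j(|z_j|^2)-\wt\cM(\infty)\big|\le K\beta .
\]
Since $M_j'$ is close to $\frac12$ and $\beta\to0$, the modulus $|z_j|$ has a
limit $\al>0$, and $\big||z_j|-\al\big|\le K\beta$. It follows that
\[
|\nu_j-E_j(\al)|\les\big||z_j|-\al\big|+|z_{1-j}|^2\le K\beta .
\]
Define $\omega$ by $z_j=|z_j|e^{-iE_j(\al)t+i\omega(t)}$. By \eqref{z.est},
$|\dot\omega|\le|\nu_j-E_j(\al)|+Cq/|z_j|\le K\beta$. Finally, by \eqref{dec}
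and Lemma \ref{profile}, the norm in the statement is at most
$C\big(n+|z_{1-j}|+\big||z_j|-\al\big|\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $I_0(\infty)=I_1(\infty)=0$, Proposition \ref{noground} gives
$\norm\psi_X\les|z|+n\le K\bka t^{-3/4}$. This is case I.

If $I_0(\infty)>0$, Proposition \ref{ground} gives $\beta\le K\bka t^{-1}$ and
$|z_1|\le K\bka t^{-1/2}$. Proposition \ref{phase} with $j=0$ yields case II.

If $I_0(\infty)=0<I_1(\infty)$, Proposition \ref{noground} gives
$\beta+|z_0|\le K\bka t^{-3/4}$. The first bound in \eqref{fast} also shows
that $q\in L^1$, by the Cauchy--Schwarz inequality, and that
$\int_t^\infty q^2ds\le K\bka t^{-3/2}$. Hence $\beta\in L^1$, and Proposition
\ref{phase} with $j=1$ yields case III.

The cases exclude one another, because
$\big(|(\phi_0,\psi)|,|(\phi_1,\psi)|\big)$ tends to $(0,0)$, to
$(\al,O(\al^3))$ and to $(O(\al^3),\al)$ respectively, with $\al>0$ small.
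\end{proof}

\end{document}
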